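\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bsig}{\bm{\sigma}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\patt}{patt}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator*{\Lim}{Lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the structure theorem for IDU transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the rounding step in Makarychev's framework for satisfiable and
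nearly satisfiable ordering CSPs. His main theorem says that every rounding
transformation is dominated by a strong IDU transformation, that the strong
transformations are the mixtures of explicit core permutons, and that a nearly
optimal one can be computed in time depending only on the arity and the
precision. The classification is equivalent to an earlier theorem of Jacka and
Warren on random orderings of the integers.

We give a short proof of the whole theorem. The dominating transformation is
defined by one formula. The classification comes from a finite construction: we
cut a random permutation at the values of its first $m$ and last $m$ entries,
and sort each piece in a direction read off from a single entry. Counting
disjoint events shows that a given pair is misordered with probability at most
$2/(m+1)$. The proof uses no Ramsey theory, no removal lemma, and no
representation theorem for exchangeable sequences or arrays.
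\end{abstract}

\section{Introduction}

\subsection{Ordering CSPs and IDU transformations}

In an ordering constraint satisfaction problem (ordering CSP), we arrange $n$
variables in a line so as to satisfy as many constraints as possible. A
predicate $\varphi$ of arity $k$ is given by a nonempty set
$\Sat(\varphi)\subseteq\Sym_k$ of permutations of $[k]=\{1,\dots,k\}$.
Makarychev~\cite{Mak26} designed approximation algorithms of the following form.
Each predicate $\varphi$ of the constraint language $\Pi$ is replaced with a
\emph{relaxation} $\varphi'$, that is, a predicate with
$\Sat(\varphi')\supseteq\Sat(\varphi)$. The resulting instance over the language
$\Pi'$ is solved, and its solution is composed with a random permutation. This
paper concerns the choice of that random permutation. We keep the terminology
of~\cite{Mak26}.

For $\pi\in\Sym_n$ and $J=\{j_1<\dots<j_k\}\subseteq[n]$, the \emph{pattern}
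$\patt(\pi,J)\in\Sym_k$ records the relative order of
$\pi(j_1),\dots,\pi(j_k)$.

\begin{definition}
A \emph{weak IDU transformation} is any sequence $\bsig=(\sigma_n)_{n\ge1}$ of
random permutations $\sigma_n\in\Sym_n$. Write
$d_J(\rho,\sigma_n)=\Pr(\patt(\sigma_n,J)=\rho)$. We call $\bsig$ \emph{strong}
if $\patt(\sigma_n,J)$ is distributed as $\sigma_{|J|}$ for all $n$ and all
nonempty $J\subseteq[n]$. In that case we put
$d(\rho,\bsig)=\Pr(\sigma_k=\rho)$ for $\rho\in\Sym_k$.
\end{definition}

The quality of $\bsig$ is measured by
\begin{equation}\label{eq:p}
p(\Pi'\to\Pi,\bsig)=\inf_{\varphi,\tau,n,J}\
\sum_{\rho\in\Sat(\varphi)}d_J(\rho\tau^{-1},\sigma_n),
\end{equation}
where $\varphi\in\Pi$, $\tau\in\Sat(\varphi')$, and the size of $J\subseteq[n]$
is the arity of $\varphi$. This is the worst-case probability that a constraint
holds after the transformation if its relaxation held before. More generally,
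$\bsig$ satisfies the \emph{pattern density inequality}
\begin{equation}\label{eq:ineq}
\sum_{\rho\in\Sym_k}c_\rho\,d_J(\rho,\sigma_n)\ge\beta
\end{equation}
if it holds for all $n\ge k$ and all $k$-element sets $J\subseteq[n]$.

The basic examples of strong transformations are the following.

\begin{definition}\label{def:ID}
Fix labels $\ell\in\{I,D\}^N$. For $g_1,\dots,g_n\in[N]$, let
$\sort_\ell(g_1,\dots,g_n)$ be the permutation $\rho\in\Sym_n$ such that, for
$i<j$,
\[
\rho(i)<\rho(j)\iff g_i<g_j,\ \text{ or }\ g_i=g_j\text{ and }\ell(g_i)=I.
\]
An \emph{ID combination} with $N$ terms is given by $\ell$ and a probability
vector $w$ on $[N]$. It outputs $\sort_\ell(g_1,\dots,g_n)$, where the $g_i$ are
independent samples from $w$.
\end{definition}

\begin{definition}\label{def:core}
Let $\mathcal H$ be a finite or infinite family of disjoint open intervals in
$[0,1]$, each labeled $I$ or $D$. Its \emph{core permuton} is the following
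probability measure on $[0,1]^2$. For each $H\in\mathcal H$, mass $|H|$ is
spread uniformly over a diagonal of the rectangle $[0,1]\times H$: the
increasing one for label $I$, and the decreasing one for label $D$. Outside
these rectangles, the measure is the Lebesgue measure.
\end{definition}

A random permuton defines a transformation by sampling points
(Section~\ref{sec:prelim}). It is called a \emph{strong IDU permuton} if this
transformation is strong.

\subsection{Overview of our results}

We give a new proof of the following theorem. Its four parts contain
Theorems~6.7, 7.3, 8.2, and~11.1 of~\cite{Mak26}, respectively.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[I.] For each weak IDU transformation $\bsig$, some strong IDU permuton $S$
inherits all the pattern density inequalities of $\bsig$. In particular,
$p(\Pi'\to\Pi,S)\ge p(\Pi'\to\Pi,\bsig)$ for all $\Pi$ and $\Pi'$.
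\item[II.] Every strong IDU transformation is defined by a random permuton. A
random permuton is a strong IDU permuton if and only if it is a distribution
over core permutons.
\item[III.] Let $\bsig$ be strong, $k\ge1$, and $\delta\in(0,1]$. There is a
mixture $\bsig'$ of at most $2^{k-1}$ ID combinations, each with
$2\lceil k^2/\delta\rceil+1$ terms, such that $\sigma_r$ and $\sigma'_r$ are at
total variation distance less than $\delta$ for every $r\le k$.
\item[IV.] Given $\Pi$ and $\Pi'$ of arity at most $k$ and $\delta\in(0,1]$, one
can compute, in time depending only on $k$ and $\delta$, a finite mixture
$\bsig'$ of ID combinations such that
\[
p(\Pi'\to\Pi,\bsig')\ge p(\Pi'\to\Pi,\bsig)-\delta
\]
for every weak IDU transformation $\bsig$. The permutation $\sigma'_n$ can be
sampled in time $O_{k,\delta}(n)$.
\end{enumerate}
\end{theorem}

We use no result of~\cite{Mak26}. Apart from textbook analysis and convexity, we
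cite only Fact~\ref{fact:permutons}, which concerns arbitrary permutons and
serves to express the outcome in that language.

\paragraph{Related work}
In~\cite{Mak26}, part~I is obtained by passing to a limiting permuton and then
making its pattern densities homogeneous one at a time. Each of the infinitely
many rounds uses the infinite Ramsey theorem and further limits of permutons.
Part~II is derived there from Kallenberg's representation of contractible arrays
and Petrov's removal lemma, and part~III is derived from part~II.

The closest earlier work is that of Jacka and Warren~\cite[Theorem~3.4]{JW07}.
They classified the random orderings of $\mathbb Z$ whose laws are invariant
under increasing maps, which is part~II in another language. Theirs is the
shortest earlier proof that we know. It applies the de
Finetti--Ryll-Nardzewski theorem~\cite{RN57} twice: to give each integer a left
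and a right limiting rank, and to make these pairs of ranks conditionally
independent. It then identifies the possible laws of the ranks, analyzes the
classes of tied integers, and matches the two ranks with each other. Gnedin and
Olshanski~\cite{GO06} used this theorem to find the boundary of the graph of
zigzag diagrams, where the families $\mathcal H$ appear as \emph{oriented
paintboxes}; see also Tarrago~\cite{Tar18}.

We take from Jacka and Warren the idea of comparing an entry with entries on its
left and on its right, and the parametrization~\eqref{eq:param}. They also note
a closedness property akin to Lemma~\ref{lem:compact}. What we believe to be new
is the labeling rule of Definition~\ref{def:strips}, together with
Lemma~\ref{lem:bad}. These replace the limiting ranks and all of their analysis
with a count of disjoint events in a finite permutation, and they give the error
bound in part~III directly.

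Two further devices are borrowed. The iterated limit in
Section~\ref{sec:weak} is the one used to construct spreading models of Banach
spaces~\cite{BS74,KM81}; for the usual Ramsey-theoretic way to extract nearly
invariant random systems, see~\cite{TW98,DTV21}. The second-moment estimate in
Section~\ref{sec:approx} is the standard one from $L^2$ proofs of de Finetti's
theorem.

\section{Technical overview}

\paragraph{From weak to strong}
We look at $\sigma_n$ on positions $j_1\ll j_2\ll\dots\ll j_k\ll n$, where each
position is sent to infinity by the same limit operation. Forgetting a position
removes one limit and leaves an expression of the same form. This is exactly the
definition of a strong transformation.

\paragraph{From strong to ID combinations}
Suppose that we see one long permutation produced by an ID combination and want
to recover the labels. Mark a few positions at the far left and a few at the far
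right, and scan the entries by increasing value. In a term labeled $I$ we meet
left markers, then unmarked positions, then right markers. In a term labeled $D$
we meet them in the opposite order. So the last marker seen should tell us the
current label. We show that this rule works, with small error, for \emph{every}
strong transformation. This gives part~III. Part~II follows by letting the error
tend to zero, and part~IV by linear programming.

\section{Preliminaries}\label{sec:prelim}

\subsection{Permutons}

A \emph{permuton} is the law of a random point of $[0,1]^2$ each of whose
coordinates is uniform on $[0,1]$. Permutons carry the topology of weak
convergence, which is metrizable. A \emph{random permuton} $S$ is a Borel
probability distribution on this space. It defines a transformation as follows:
draw $P$ from $S$, draw $n$ independent points from $P$, list them from left to
right, and output the relative order of their heights. We write $d(\rho,S)$, or
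$d(\rho,P)$ for a fixed $P$, for the probability of getting $\rho\in\Sym_n$.

Let $d_J(\rho,S)$ be the same probability conditioned on the set of
$x$-coordinates being $J\subset[0,1]$. We say that $S$
satisfies~\eqref{eq:ineq} if $\sum_\rho c_\rho d_J(\rho,S)\ge\beta$ for almost
every $k$-element set $J$.

\begin{fact}[{\cite{HKMRS13} and \cite[Section~2]{BBFGMP20}}]
\label{fact:permutons}
For every $\rho$, the function $P\mapsto d(\rho,P)$ is continuous. A random
permuton $S$ is determined by the numbers $d(\rho,S)$, where $\rho$ ranges over
all permutations.
\end{fact}

\subsection{Notation}

We write $\dTV$ for total variation distance, which is half of the $\ell_1$
distance between two laws. It is convex, it does not increase when the same
function is applied to both variables, and it is subadditive over independent
coordinates. For sets of positions, $A<B$ means that all of $A$ lies to the left
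of all of $B$. The \emph{height} of a position $u$ is $\sigma_n(u)$.

\section{From weak to strong transformations}\label{sec:weak}

Fix a linear functional $\Lim$ on bounded real sequences with
$\liminf\le\Lim\le\limsup$. It exists by the Hahn--Banach theorem; the limit
along a nonprincipal ultrafilter is an example. It is monotone, fixes constants,
and ignores any finite number of terms. In particular, it applies to sequences
that are defined only from some index on.

\begin{lemma}\label{lem:weak}
For each weak IDU transformation $\bsig$, some strong IDU transformation
$\hat\bsig$ inherits all the pattern density inequalities of $\bsig$.
\end{lemma}

\begin{proof}
For $\rho\in\Sym_k$, define
\begin{equation}\label{eq:lim}
\Pr(\hat\sigma_k=\rho)=\Lim_{j_1}\Lim_{j_2}\cdots\Lim_{j_k}\Lim_{n}\
d_{\{j_1,\dots,j_k\}}(\rho,\sigma_n),
\end{equation}
where $j_1<\dots<j_k\le n$ and the innermost limit is taken first. The iterated
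limit is linear and monotone and fixes constants. Hence~\eqref{eq:lim} is a
probability distribution, and
$\sum_\rho c_\rho\Pr(\hat\sigma_k=\rho)\ge\beta$ whenever $\bsig$
satisfies~\eqref{eq:ineq}.

It remains to check that $\hat\bsig$ is strong. Let $J\subseteq[k]$ and
$\tau\in\Sym_{|J|}$. Summing~\eqref{eq:lim} over all $\rho$ with
$\patt(\rho,J)=\tau$ gives
\[
d_J(\tau,\hat\sigma_k)=\Lim_{j_1}\cdots\Lim_{j_k}\Lim_{n}\
d_{\{j_i\,:\,i\in J\}}(\tau,\sigma_n).
\]
For $i\notin J$, the limit over $j_i$ acts on a constant sequence and can be
dropped. What is left is formula~\eqref{eq:lim} for
$\Pr(\hat\sigma_{|J|}=\tau)$.
\end{proof}

\section{Approximating strong transformations by ID combinations}
\label{sec:approx}

Throughout this section, $\bsig$ is a strong IDU transformation and $m\ge1$.

\subsection{Markers and strips}

\begin{definition}\label{def:strips}
Let $L<R$ be two $m$-element subsets of $[n]$, whose elements we call
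\emph{markers}. The heights of the markers cut the line into $N=2m+1$
\emph{strips}, numbered from the bottom. For an unmarked position $u$, let
$g(u)\in[N]$ be the strip that contains its height. Label a strip $D$ if the
marker at its lower end belongs to $R$. Label all other strips, including the
bottom one, $I$. Denote these labels by $\ell$.

A pair of positions $x,y$ with $L<x<y<R$ is \emph{bad} if $g(x)=g(y)$ and the
pair disobeys the label of this strip: either the label is $I$ and $y$ is lower
than $x$, or the label is $D$ and $x$ is lower than $y$.
\end{definition}

\begin{lemma}\label{lem:bad}
Each pair is bad with probability at most $2/(m+1)$.
\end{lemma}

\begin{proof}
Say that a position $u>x$ is \emph{just under} $x$ if $u$ is lower than $x$ and
no element of $L$ lies between them in height. Consider the event
\[
E(y,R)=\{y\text{ is just under }x,\text{ and no element of }R
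\text{ is just under }x\}.
\]
This event occurs whenever the pair is bad with label $I$. Indeed, $y$ is then
just under $x$. If an element of $R$ were just under $x$, then the highest
marker below $x$ would belong to $R$, and the label would be $D$.

The event is determined by the pattern on $L\cup\{x,y\}\cup R$. Since $\bsig$ is
strong, its probability $q$ depends neither on $n$ nor on the choice of
$L<x<y<R$. So take $n=3m+2$ and positions $L<x<u_0<\dots<u_{2m}$. The events
\[
E_i=E\bigl(u_i,\{u_{i+1},\dots,u_{i+m}\}\bigr),\qquad i=0,\dots,m,
\]
all have probability $q$. They are disjoint: for $i<j\le m$, the event $E_j$
says that $u_j$ is just under $x$, and $E_i$ says that it is not. Thus
$q\le1/(m+1)$.

Now suppose that the pair is bad with label $D$. Then $x$ is lower than $y$,
with no element of $R$ between them in height. No element of $L$ has this
property, since the highest marker below $y$ belongs to $R$. This is the mirror
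image of the event above, with $x\leftrightarrow y$ and $L\leftrightarrow R$.
The same argument, with positions $u_{2m}<\dots<u_0<y<R$, bounds its probability
by $1/(m+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, part III}

Let $m=\lceil k^2/\delta\rceil$, let $t$ be a large integer, and let $n=2m+kt$.
Split $[n]$ into consecutive blocks
\[
L<Q_1<\dots<Q_k<R,\qquad |L|=|R|=m,\quad |Q_i|=t.
\]
Sample $\sigma_n$, and let $w_i(s)$ be the fraction of positions $u\in Q_i$ with
$g(u)=s$. Let $C$ be the ID combination with labels $\ell$ and weights $w_1$. It
is a function of $\sigma_n$, so its law is a finite mixture $\bsig'$ of ID
combinations with $N=2m+1$ terms. We show that $\bsig'$ approximates $\bsig$.

\paragraph{The vectors $w_i$ are close}
Since $\bsig$ is strong, the probability $c=\Pr(g(u)=g(v))$ is the same for all
distinct unmarked $u,v$. The inner product $\langle w_i,w_j\rangle$ is the
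fraction of pairs $(u,v)\in Q_i\times Q_j$ with $g(u)=g(v)$. Its expectation is
therefore $c$ if $i\ne j$, and $c+(1-c)/t$ if $i=j$. Expanding the square and
applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:close}
\Exp\|w_i-w_1\|_2^2\le 2/t,\qquad \Exp\|w_i-w_1\|_1\le\sqrt{2N/t}.
\end{equation}

\paragraph{The patterns are close}
Choose $x_i\in Q_i$ uniformly, independently of each other and of $\sigma_n$.
The pattern of $\sigma_n$ on $\{x_1,\dots,x_k\}$ is distributed as $\sigma_k$.
Unless some pair $x_i,x_j$ is bad, this pattern equals
$\sort_\ell(g(x_1),\dots,g(x_k))$. Given $\sigma_n$, the labels are fixed and
the variables $g(x_i)$ are independent with laws $w_i$. Replacing each of these
laws with $w_1$ gives the output of $C$, and costs at most
$\frac12\sum_i\|w_i-w_1\|_1$ in total variation. By Lemma~\ref{lem:bad}
and~\eqref{eq:close},
\[
\dTV(\sigma_k,\sigma'_k)\le\binom k2\frac{2}{m+1}+\frac k2\sqrt{\frac{2N}{t}},
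\]
which is less than $\delta$ for large $t$.

\paragraph{Few combinations suffice}
Here we count dimensions, as in~\cite{Mak26}. Let $\rho\in\Sym_k$ and
$\pi=\rho^{-1}$. A list is sorted if and only if its consecutive pairs are.
Hence an ID combination with labels $\ell$ and weights $w$ outputs $\rho$ with
probability
\begin{equation}\label{eq:density}
\sum_{s_1\le\dots\le s_k}w(s_1)\cdots w(s_k),
\end{equation}
where $s_i=s_{i+1}$ is allowed only if $\ell(s_i)=I$ and $\pi(i)<\pi(i+1)$, or
$\ell(s_i)=D$ and $\pi(i)>\pi(i+1)$. This probability depends on $\rho$ only
through the descent set of $\pi$. There are $2^{k-1}$ descent sets, so all these
laws on $\Sym_k$ lie in an affine space of dimension $2^{k-1}-1$. By
Carath\'eodory's theorem, we can reduce the mixture to at most $2^{k-1}$
combinations without changing the law of $\sigma'_k$.

Finally, a mixture of ID combinations is strong. Restricting $\sigma_k$ and
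$\sigma'_k$ to the first $r$ positions therefore gives
$\dTV(\sigma_r,\sigma'_r)<\delta$ for all $r\le k$. \qed

\section{Classification of strong transformations}\label{sec:class}

\subsection{Core permutons}

Given a labeled family $\mathcal H$, define $a,b\colon[0,1]\to[0,1]$ as follows.
If $y$ lies in an interval $(u,v)\in\mathcal H$, let $a(y)=u$, $b(y)=v$ for
label $I$, and $a(y)=v$, $b(y)=u$ for label $D$. Otherwise let $a(y)=b(y)=y$.
The core permuton of $\mathcal H$ is then the law of
\begin{equation}\label{eq:param}
\bigl(X,\ (1-X)\,a(Y)+X\,b(Y)\bigr),
\end{equation}
where $X$ and $Y$ are independent and uniform on $[0,1]$.

\begin{claim}\label{claim:core}
Every distribution $S$ over core permutons is a strong IDU permuton, and
$d_J(\rho,S)=d(\rho,S)$ for almost every $J$. Every ID combination is defined by
a core permuton.
\end{claim}

\begin{proof}
Sample $n$ points by~\eqref{eq:param} and number them so that $X_1<\dots<X_n$.
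The variables $Y_i$ are still independent, uniform, and independent of the
$X_i$. Let $i<j$. Almost surely, if $Y_i$ and $Y_j$ lie in a common interval of
$\mathcal H$, then point $i$ is lower than point $j$ exactly when the label is
$I$; otherwise, it is lower exactly when $Y_i<Y_j$. So the pattern on any $k$
indices is one fixed function of the corresponding $k$ variables $Y_i$. This
proves the first statement for a single core permuton, and hence for mixtures.
For the second, take consecutive intervals of lengths $w(1),\dots,w(N)$ with
labels $\ell$.
\end{proof}

\begin{lemma}\label{lem:compact}
The set of core permutons is compact.
\end{lemma}

\begin{proof}
Let $K(y)$ be the closed interval with endpoints $a(y)$ and $b(y)$. The
functions $a,b$ of a labeled family have two properties:
\begin{enumerate}
\item[(i)] $y\in K(y)$ for all $y$;
\item[(ii)] if $y<y'$, then $(a(y),b(y))=(a(y'),b(y'))$ or
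$\max K(y)\le\min K(y')$.
\end{enumerate}
Conversely, any $a,b\colon[0,1]\to[0,1]$ with these properties give a core
permuton in~\eqref{eq:param}. Indeed, by~(ii), the nonempty interiors of the
intervals $K(y)$ form a disjoint family $\mathcal H$, which is labeled
consistently by the sign of $b(y)-a(y)$. If $y'$ is interior to $K(y)$, then~(i)
and~(ii) force $(a(y'),b(y'))=(a(y),b(y))$. If $y'$ lies in the closure of no
interval of $\mathcal H$, then~(i) forces $a(y')=b(y')=y'$. So $a,b$ are the
functions of $\mathcal H$, except at countably many endpoints.

Now take a sequence of core permutons. By~(ii), their functions $a,b$ are
nondecreasing. By Helly's selection theorem, they converge at every point along
a subsequence. Properties~(i) and~(ii) are closed conditions, so the limit
functions give a core permuton. The points~\eqref{eq:param} converge for all
values of $X$ and $Y$, so their laws converge weakly to this permuton.
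\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, parts I and II}

Let $\bsig$ be strong. By part~III and Claim~\ref{claim:core}, for each $k$
there is a distribution $S_k$ over core permutons such that
$|d(\rho,S_k)-d(\rho,\bsig)|<1/k$ for all $\rho$ of length at most $k$. By
Lemma~\ref{lem:compact}, these are probability measures on a compact metric
space, so a subsequence converges weakly to a distribution $S$ over core
permutons. By Fact~\ref{fact:permutons}, $d(\rho,S)=d(\rho,\bsig)$ for all
$\rho$, and $S$ is the only random permuton that defines $\bsig$. Together with
Claim~\ref{claim:core}, this proves part~II.

For part~I, let $S$ be the random permuton that defines the transformation
$\hat\bsig$ of Lemma~\ref{lem:weak}. By Claim~\ref{claim:core},
$d_J(\rho,S)=d(\rho,\hat\bsig)$ for almost every $J$, so $S$ inherits the
inequalities of $\bsig$. By~\eqref{eq:p}, a lower bound on
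$p(\Pi'\to\Pi,\cdot)$ is a family of such inequalities, one for each pair
$\varphi,\tau$. \qed

\section{Computing a nearly optimal transformation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part IV]
Let $N=2\lceil2k^2/\delta\rceil+1$ and $M=\lceil kN/\delta\rceil$. Let
$\mathcal G$ be the finite set of ID combinations with $N$ terms whose weights
are multiples of $1/M$. We solve the linear program that maximizes $z$ over
probability vectors $\lambda$ on $\mathcal G$ subject to
\[
\sum_{C\in\mathcal G}\lambda_C\sum_{\rho\in\Sat(\varphi)}d(\rho\tau^{-1},C)\ge z
\qquad\text{for all }\varphi\in\Pi,\ \tau\in\Sat(\varphi'),
\]
and output the mixture $\bsig'$ with weights $\lambda$. The optimal value is
$p(\Pi'\to\Pi,\bsig')$. The coefficients are rational numbers given
by~\eqref{eq:density}. There are finitely many predicates of arity at most $k$,
so the running time is bounded in terms of $k$ and $\delta$.

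Let $\bsig$ be any weak IDU transformation. By Lemma~\ref{lem:weak}, we may
assume that it is strong. Approximate it by part~III with precision $\delta/2$.
In each of the resulting combinations, round the partial sums of the weights
down to multiples of $1/M$. Each weight changes by at most $1/M$, so the law of
a pattern of length at most $k$ moves by at most $kN/(2M)\le\delta/2$ in total
variation. Each sum in~\eqref{eq:p} is the probability of an event about such a
pattern. We have thus found a feasible solution with
$z\ge p(\Pi'\to\Pi,\bsig)-\delta$.

To sample $\sigma'_n$, draw a combination from $\lambda$, draw
$g_1,\dots,g_n$, and bucket sort. This takes time $O_{k,\delta}(n)$.
\end{proof}

\end{document}
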